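\documentclass[a4paper,12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\title{On links and the binding patterns of attractive many body systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\calp}{\mathcal{P}}
\newcommand{\calk}{\mathcal{K}}
\newcommand{\calt}{\mathcal{T}}
\newcommand{\calc}{\mathcal{C}}
\newcommand{\head}[1]{\bigskip\noindent\textbf{#1:}\par\nopagebreak\medskip}

\theoremstyle{plain}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{proposition*}{Proposition}
\newtheorem{lemma}{Lemma}

\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem*{example*}{Example}

\begin{document}
\begin{abstract}
  We prove that the binding patterns of composite particles with
  attractive forces of positive type are exactly the splitting patterns
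  of links in $\R^3$.  For point particles with radially decreasing
  forces of short range we prove that some links are impossible,
  whatever the masses.  For these forces this answers a question raised
  in \cite{ManyBody}.
\end{abstract}

\maketitle

Consider a finite family
\begin{equation*}
  \calp = \{P_i\}_{i \in I}
\end{equation*}
of particles, each of which may itself be a composite system.  A notion
of interaction singles out the subfamilies that hold together.  We call
the resulting collection of non-empty subsets of $I$ a \emph{pattern}.

Baas \cite{ManyBody,NewStates} proposed to represent particles by linked
rings or manifolds, and asked which of the states so suggested can be
realized.  Single Borromean and Brunnian states are well studied
\cite{RF,Moszkowski}, and candidates for second order states are
discussed, without an existence proof, in \cite{BFJRVZ}.  As in
\cite{BFJRVZ}, we take the physical counterpart of ``linked'' to be
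``energetically bound''.

\medskip
\emph{Are there forces whose patterns are precisely those of links?}

\head{Link model}

\begin{equation*}
  \text{Particle} \quad \longmapsto \quad
  \text{component of a tame link in $\R^3$}
\end{equation*}

The \emph{splitting pattern} of a link consists of the sets of components
which form non-split sublinks.  A pattern is a \emph{connectivity
structure} if it contains all singletons and
\begin{equation*}
  K, K' \in \calk, \quad K \cap K' \neq \emptyset
  \quad \Longrightarrow \quad K \cup K' \in \calk.
\end{equation*}
The Brunn--Debrunner--Kanenobu theorem says that the splitting patterns
of links in $\R^3$ are exactly the finite connectivity structures; see
\cite{Kanenobu} and \cite[Example 3 and Theorem 20]{Dugowson}.

\head{Quantum model}

\begin{equation*}
  \text{Particle} \quad \longmapsto \quad
  \text{bound set of quantum points in $\R^3$}
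\end{equation*}

Take finitely many distinguishable point particles, called \emph{atoms},
with masses $m_a$, and put $\alpha_a = 1/(2m_a)$.  For a set $A$ of atoms
let
\begin{equation*}
  H_A = -\sum_{a \in A} \alpha_a \Delta_a
        - \sum_{\{a,b\} \subseteq A} w_{ab}(x_a - x_b),
  \qquad E(A) = \inf \operatorname{spec} H_A.
\end{equation*}
The forces are \emph{of positive type} if every $w_{ab}$ vanishes at
infinity and
\begin{equation*}
  w_{ab}(x) = \int \cos(k \cdot x) \, d\mu_{ab}(k)
\end{equation*}
for a finite positive measure $\mu_{ab}$.  Sums of attractive Gaussian or
exponential wells are examples.  For disjoint $A$ and $B$ the separation
energy is
\begin{equation*}
  \beta(A,B) = E(A) + E(B) - E(A \cup B).
\end{equation*}

\begin{definition*}
  A non-empty set of atoms is \emph{bound} if $\beta(A,B) > 0$ for each
  of its splittings into two non-empty parts $A, B$.  A family of
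  \emph{molecules} is a family $\{P_i\}_{i \in I}$ of disjoint bound
  sets.  Its \emph{binding pattern} consists of the $S \subseteq I$ for
  which $P_S = \bigcup_{i \in S} P_i$ is bound.
\end{definition*}

Single atoms count as bound.  Any larger bound set has, in its centre of
mass frame, a unique positive normalized ground state, by the HVZ and
Perron--Frobenius theorems \cite{RS}.

\begin{theoremA}
  For a pattern $\calk$ on a finite set $I$ the following are equivalent.
  \begin{enumerate}
  \item[(i)] $\calk$ is the splitting pattern of a link in $\R^3$.
  \item[(ii)] $\calk$ is the binding pattern of a family of molecules
    with forces of positive type.
  \item[(iii)] $\calk$ is the binding pattern of a family of molecules in
    which all atoms have the same mass and each $w_{ab}$ is a sum of at
    most two Gaussians $ge^{-|x|^2/r^2}$, $g > 0$.
  \end{enumerate}
  In \textup{(iii)} the energy needed to break any one molecule can be
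  made an arbitrarily large multiple of the energy
  $\sum_i E(P_i) - E(P_I)$ holding the molecules together.
\end{theoremA}

\begin{example*}
  There are nine molecules whose only bound subfamilies, apart from
  singletons, are three disjoint triples and the whole family.  This is
  the second order Borromean pattern of \cite{NewStates}.  The same holds
  for Brunnian patterns of all lengths and orders, with no repulsive
  force present.
\end{example*}

Some hypothesis on the forces is needed.  A fixed proton binds each of
three electrons but not all three together \cite{Lieb}, and no link has
such a pattern.

\medskip
\emph{Can the molecules always be taken to be single atoms?}
\medskip

Call a set $\calt$ of triples \emph{sparse} if two triples share at most
one point, and no three triples meet pairwise in three different points.
Let $[\calt]$ be the connectivity structure consisting of the singletons
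and the connected unions of triples.

\begin{theoremB}
  There is an absolute constant $D$ with the following property.  Let $N$
  single atoms of arbitrary masses interact by forces of positive type,
  each $w_{ab}$ being radial, non-increasing and $o(|x|^{-2})$ at
  infinity.  If their binding pattern is $[\calt]$ with $\calt$ sparse,
  then $|\calt| \leq DN$.
\end{theoremB}

\begin{example*}
  The axis-parallel lines in $\{1,2,3\}^n$ form a sparse set of
  $n3^{n-1}$ triples.  For $n > 3D$ we obtain a link with $3^n$
  components whose pattern is realized by molecules, but not by points
  with forces of the same kind.
\end{example*}

The correlation inequality used below is Ginibre's \cite{Ginibre}.  It was
applied to Gaussian measures by Fr\"ohlich and Park \cite{FP}, and Miyao
\cite{Miyao} proved versions for ground states of Schr\"odinger operators.
Playing localization errors against Hardy's inequality follows Vugalter
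and Zhislin \cite{VZ}, and sharing out kinetic energy among pairs is the
Hall--Post method, as used in \cite{RF}.  To our knowledge Theorems A and
B are new.

We write $H[\psi]$ for a quadratic form.  Hardy's inequality is
$\|f/|x|\| \leq 2\|\nabla f\|$ on $\R^3$.  The IMS formula \cite{CFKS}
states that if $\sum J_m^2 = 1$, then
\begin{equation*}
  H[\psi] = \sum_m H[J_m\psi] - \sum_m \int \Gamma(J_m)|\psi|^2,
  \qquad \Gamma(J) = \sum_a \alpha_a |\nabla_a J|^2.
\end{equation*}
If $\varphi$ is a ground state with energy $E$, then
\begin{equation}\label{eq:gs}
  (H - E)[\chi\varphi] = \int \Gamma(\chi)\varphi^2.
\end{equation}

\head{Overlapping bonds}

\begin{proposition*}
  For forces of positive type, $\beta(A,B) \geq 0$.  Moreover
  $\beta(A,B)$ does not decrease when $A$, $B$ or any of the measures
  $\mu_{ab}$ is enlarged.  Consequently:
  \begin{enumerate}
  \item[(a)] The union of two intersecting bound sets is bound.
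  \item[(b)] $E(A)$ is the sum of the energies of the maximal bound
    subsets of $A$.
  \item[(c)] A bound set stays bound when the measures are enlarged.
  \end{enumerate}
\end{proposition*}

\begin{proof}
  On any Euclidean space let $\calc$ be the cone of cosine transforms of
  finite positive measures.  It is closed under products, and
  $e^F - 1 \in \calc$ for $F \in \calc$.  Let $Z(U)$ be the expectation
  of $e^U$ in a centred Gaussian measure.  For $U, F, G \in \calc$ we
  have
  \begin{equation}\label{eq:ginibre}
    Z(U+F) \geq Z(U), \qquad Z(U+F+G)Z(U) \geq Z(U+F)Z(U+G).
  \end{equation}
  The first inequality holds because each cosine has positive
  expectation.  We recall Ginibre's proof of the second.  Twice the
  difference of its two sides is the expectation of
  \begin{equation*}
    e^{U(x)+U(y)} \bigl(e^{F(x)} - e^{F(y)}\bigr)
    \bigl(e^{G(x)} - e^{G(y)}\bigr)
  \end{equation*}
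  for independent copies $x, y$.  Write $x = u+v$ and $y = u-v$.  Then
  $u, v$ are independent with the same law, and
  \begin{align*}
    \cos(k \cdot x) + \cos(k \cdot y) &= 2\cos(k \cdot u)\cos(k \cdot v),\\
    \cos(k \cdot x) - \cos(k \cdot y) &= -2\sin(k \cdot u)\sin(k \cdot v).
  \end{align*}
  Expanding gives an absolutely convergent superposition, with positive
  weights, of real products $f(u)f(v)$.  Each has non-negative
  expectation.

  Now let $H^0$ be the kinetic energy of all the atoms, and put
  $e(U) = \inf\operatorname{spec}(H^0 - U)$ for $U \in \calc$.  With
  $\Omega(x) = e^{-|x|^2}$,
  \begin{equation*}
    e(U) = -\lim_{t \to \infty} t^{-1}
    \log \langle \Omega, e^{-t(H^0-U)}\Omega \rangle.
  \end{equation*}
  Indeed, the semigroup preserves positivity, and every test function is
  dominated by a multiple of $\Omega$.  By Trotter's formula the scalar
  product, divided by its value at $U = 0$, is the limit of
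  $Z\bigl(\frac tn \sum_{l=1}^n U(x^{(l)})\bigr)$ for centred Gaussian
  vectors $(x^{(1)},\dots,x^{(n)})$ whose law does not depend on $U$.
  Thus \eqref{eq:ginibre} gives
  \begin{equation*}
    0 \leq e(U) - e(U+F) \leq e(U+G) - e(U+G+F).
  \end{equation*}
  So $e(U) - e(U+F)$ does not decrease when an element of $\calc$ is added
  to $U$ or to $F$.  It equals $\beta(A,B)$ when $U$ is the sum of the
  $w_{ab}$ inside $A$ and inside $B$, and $F$ is the sum of those between
  $A$ and $B$.  This proves the monotonicity, and (c).

  In particular, if $\beta(A,B) = 0$, then no bound subset of $A \cup B$
  meets both $A$ and $B$.  Every splitting of a union of two intersecting
  sets splits one of them, so (a) follows.  Splitting repeatedly at zero
  cost gives (b).
\end{proof}

By (a), every binding pattern in Theorem A(ii) is a connectivity
structure.  Hence (ii) implies (i).  Clearly (iii) implies (ii).

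\head{Molecular model}

\begin{proof}[Proof that \textup{(i)} implies \textup{(iii)}]
  Let $\calk$ be a connectivity structure.  Take all $\alpha_a = 1$ and
  $v(x) = e^{-|x|^2}$.  Let $g_n$ be the largest $g$ such that
  \begin{equation*}
    -\sum_{a=1}^n \Delta_a - g\sum_{a<b\leq n} v(x_a - x_b) \geq 0.
  \end{equation*}
  The $g_n$ are positive by Hardy's inequality, and non-increasing.  A
  product trial function shows that $g_n \to 0$.  We can therefore fix
  $n \geq \max(|I|,3)$ with $g_n < g_{n-1}$, and then
  $g' \in (g_n,g_{n-1})$.  Put $\lambda = g'/g_{n-1} < 1$.

  For $g \in (g_n,g']$ and $\varepsilon > 0$, a \emph{block} is a set of
  $n$ atoms with pair interaction $g\varepsilon^{-2}v(x/\varepsilon)$.  A
  block has negative energy.  In a proper subset of a block the
  interaction is at most $\lambda$ times the kinetic energy.  So a block
  is bound, and Brunnian.

  Take disjoint blocks $Q_K$, one for each $K \in \calk$, and label the
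  atoms of $Q_K$ by elements of $K$, using every label.  Let $P_i$ be the
  set of all atoms with label $i$.  Add $\kappa v(x)$, where
  $\kappa > g_2$, to the interaction of any two atoms with the same label.
  By (a) and (c), all $P_i$ and $Q_K$ are bound.  If $S \in \calk$, then
  $Q_S \subseteq P_S$ meets each $P_i$ with $i \in S$, so $P_S$ is bound.

  Let $S \notin \calk$ be non-empty, and let $K_0$ be a maximal member of
  $\calk$ inside $S$.  Put $A = P_{K_0}$ and $B = P_{S \setminus K_0}$.
  We show that $\beta(A,B) = 0$ for small $\varepsilon$, uniformly in $g$.

  Call $Q_K$ \emph{complete} if $Q_K \subseteq P_S$, that is, if
  $K \subseteq S$.  By maximality of $K_0$, a complete block lies in $A$
  or in $B$.  Let $Y$ be the set of pairs $(a,b) \in A \times B$ that
  belong to a common block, necessarily incomplete.  These are the only
  pairs that interact across the splitting, so we may assume
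  $Y \neq \emptyset$.  Put
  \begin{equation*}
    r = \min_{(a,b) \in Y} |x_a - x_b|, \qquad
    c = \frac{1-\lambda}{4|A||Y|}, \qquad
    L = H_{A \cup B} - E(A) - E(B).
  \end{equation*}
  If $\nu$ is the total number of pairs with equal labels, then
  \begin{align}
    L &\geq c r^{-2} - |Y|g'\varepsilon^{-2}e^{-r^2/\varepsilon^2},
      \label{eq:outer}\\
    L &\geq c r^{-2} - \kappa\nu. \label{eq:inner}
  \end{align}
  For \eqref{eq:outer}, note that $H_A - E(A)$ dominates the kinetic
  energy of the centre of mass of $A$.  Apply Hardy's inequality in that
  variable for each pair in $Y$, and average.  For \eqref{eq:inner}, let
  $E_0$ be the sum of the energies of the isolated complete blocks.  Then
  $E(A) + E(B) \leq E_0$, since all $w_{ab} \geq 0$.  Also
  $H_{A \cup B} - E_0 + \kappa\nu$ dominates $1-\lambda$ times the kinetic
  energy of the atoms in incomplete blocks.  Apply Hardy's inequality and
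  average again.

  Choose $\delta > 0$ with $2\kappa\nu\delta^2 \leq c$.  Let
  $\vartheta(r)$ be $0$ for $r \leq \delta'$, be $\pi/2$ for
  $r \geq \delta$, and be linear in $\log r$ in between.  For small
  $\delta'$ the IMS error of the partition $\sin\vartheta$,
  $\cos\vartheta$ is at most $c/(2r^2)$.  On the support of
  $\cos\vartheta$, \eqref{eq:inner} gives $L \geq c/(2r^2)$.  On the
  support of $\sin\vartheta$ we have $r \geq \delta'$, and
  \eqref{eq:outer} gives the same bound once $\varepsilon$ is small.
  Hence $L \geq 0$, and $P_S$ is not bound.  There are finitely many $S$,
  so one $\varepsilon$ serves for all.

  For the last assertion choose $\kappa$ large, then $\varepsilon$, and
  then $g$ so close to $g_n$ that a block has energy at least $-1$.  If a
  set $A$ contains $\nu(A)$ pairs with equal labels, then
  $E(A) \geq -\kappa\nu(A) - |\calk|$.  A product of Gaussians of width
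  $\kappa^{-1/4}$ gives $E(P_i) \leq -\kappa\nu(P_i) + O(\sqrt\kappa)$.
  So breaking a molecule costs at least $\kappa - O(\sqrt\kappa)$, whereas
  $\sum_i E(P_i) - E(P_I) = O(\sqrt\kappa)$.
\end{proof}

\head{Point model}

The idea behind Theorem B is that an atom tied into many triples behaves
as if it were heavy.  It then binds to a single member of a further
triple, which the pattern forbids.  The difficulty is that masses and
ranges are arbitrary, and that the triples may be arbitrarily weakly
bound.

Assume the hypotheses of Theorem B.  From now on $c$ and $C$ denote
positive absolute constants.  Delete the interaction of each pair that
lies in no triple, and multiply the other interactions by a factor
$\lambda < 1$.  If $\lambda$ is close to $1$, the triples keep negative
energy, so the pattern is unchanged by (a) and (c).

Order the atoms by mass, and write each pair as $ij$ with
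$\alpha_i \geq \alpha_j$.  No pair was bound, so with $p = -i\nabla$ on
$\R^3$,
\begin{equation*}
  h_{ij} = (\alpha_i + \alpha_j)p^2 - w_{ij}
  \geq (1-\lambda)(\alpha_i + \alpha_j)p^2.
\end{equation*}
Testing with the Dirichlet ground state of a ball, and using that
$w_{ij}$ is non-increasing, we get
\begin{equation}\label{eq:pointwise}
  0 \leq w_{ij}(x) \leq 2\pi^2\alpha_i|x|^{-2}.
\end{equation}

\begin{definition*}
  Put $\theta = 12/13$, and let $\eta > 0$ be the constant fixed in
  Lemma~\ref{lem:hardy}.  The pair $ij$ is \emph{quiet at scale $s > 0$} if
  \begin{equation*}
    h_{ij} \geq \alpha_i
    \Bigl(\frac{\theta p^2}{1 + 2s^2p^2} - \frac{\eta}{s^2}\Bigr).
  \end{equation*}
  In a triple labelled so that $\alpha_1 \geq \alpha_2 \geq \alpha_3$, the
  pair $ij$ is \emph{relevant} if $\alpha_i \geq \alpha_1/12$.
\end{definition*}

Every pair is quiet at all large scales.  Indeed, the operator
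\begin{equation*}
  X = (\alpha_i+\alpha_j)^{-1}|p|^{-1}w_{ij}|p|^{-1}
\end{equation*}
is compact, because $w_{ij}$ is bounded and $o(|x|^{-2})$, and
$0 \leq X \leq \lambda$.  The operators $X_s = \theta(1+2s^2p^2)^{-1}$
tend strongly to $0$ as $s \to \infty$.  So for large $s$
\begin{equation*}
  \|X + X_s\| \leq \max(\lambda,\theta) + \|X^{1/2}X_s^{1/2}\| \leq 1,
\end{equation*}
which implies quietness.

For a triple put $r_{ij} = |x_i - x_j|$, and let $\rho = \max r_{ij}$ be
its diameter.

\begin{lemma}\label{lem:hardy}
  There are absolute constants $\eta, c, C_0 > 0$ such that the following
  holds.  If the relevant pairs of a triple $T$ are quiet at all scales
  $s \geq \sigma > 0$, then $H_T \geq c\alpha_1\rho^{-2}$ on functions
  supported in $\{\rho \geq C_0\sigma\}$.
\end{lemma}

\begin{proof}
  We choose large constants $\Lambda$, $M$, $C_0$ in this order, and set
  $\eta = \Lambda^{-6}M^{-2}$.  Put $\ell_{ij} = \max(\sigma,r_{ij})$.
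  Consider a relevant pair, and a function $f$ of $x_i - x_j$ supported
  where $R \leq \ell_{ij} \leq MR$.  We say that the pair is \emph{near}
  if $R \leq \Lambda^2\sigma$, and \emph{far} otherwise.  We claim that
  \begin{align}
    h_{ij}[f] &\geq \tfrac1{20}\alpha_i\|f/\ell_{ij}\|^2
      && \text{if it is near,} \label{eq:near}\\
    \langle f, w_{ij}f \rangle
      &\leq (\alpha_j + \tfrac16\alpha_i)\|\nabla f\|^2
      && \text{if it is far.} \label{eq:far}
  \end{align}

  In the near case split $f = f_1 + f_2$ into frequencies below and above
  $1/\sigma$.  Then
  \begin{equation*}
    \|f/\ell_{ij}\|^2
    \leq \bigl(2\|\nabla f_1\| + \sigma^{-1}\|f_2\|\bigr)^2
    \leq 15\Bigl\langle f, \frac{p^2}{1+2\sigma^2p^2}f \Bigr\rangle.
  \end{equation*}
  On the support of $f$ we have
  $\eta\sigma^{-2} \leq \Lambda^{-2}\ell_{ij}^{-2}$.  Quietness at scale
  $\sigma$ gives \eqref{eq:near} if $\Lambda \geq 10$.

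  In the far case split $f$ at frequency $\Lambda/R$.  Quietness at
  $s = R/\Lambda^2$ gives
  \begin{equation*}
    w_{ij} \leq \bigl(\alpha_j + \alpha_i(\tfrac1{13} + 2s^2p^2)\bigr)p^2
    + \alpha_i\eta s^{-2}.
  \end{equation*}
  Using $\|f\| \leq 2MR\|\nabla f\|$ for $f_1$, and \eqref{eq:pointwise}
  for $f_2$, we find
  \begin{align*}
    \|w_{ij}^{1/2}f_1\|^2 &\leq
    \bigl(\alpha_j + \alpha_i(\tfrac1{13} + 6\Lambda^{-2})\bigr)
    \|\nabla f\|^2,\\
    \|1_{\{|x| \geq R\}}w_{ij}^{1/2}f_2\|^2 &\leq
    2\pi^2\alpha_i\Lambda^{-2}\|\nabla f\|^2.
  \end{align*}
  Since $f$ is supported in $|x| \geq R$ and $\alpha_j \leq \alpha_i$, the
  triangle inequality gives \eqref{eq:far} for a large absolute $\Lambda$.

  Let $W = \alpha_1\sum \ell_{ij}^{-2}$, summed over the relevant pairs.
  For each such pair take a quadratic partition of unity in
  $\log\ell_{ij}$, with pieces supported in intervals of length $\log M$.
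  The product partition has IMS error at most $CW/(\log M)^2$.  Fix $M$ so
  that this is at most $W/1800$.  It now suffices to prove
  $H_T \geq W/900$ on each piece, within $\{\rho \geq C_0\sigma\}$.

  Suppose first that a relevant pair $ij$ is near.  Then
  $\ell_{ij} \leq M\Lambda^2\sigma$, so the other two distances are at
  least $(C_0M^{-1}\Lambda^{-2} - 1)\ell_{ij}$.  For large $C_0$,
  \eqref{eq:near} and \eqref{eq:pointwise} give
  $H_T \geq \alpha_1/(300\ell_{ij}^2) \geq W/900$.

  Suppose next that $12$ and $13$ are far and $23$ is not relevant.  By
  \eqref{eq:far} in the variable $x_1$, we have
  $w_{12} + w_{13} \leq -\frac12\alpha_1\Delta_1$.  Since $h_{23} \geq 0$,
  it follows that $H_T \geq -\frac12\alpha_1\Delta_1 \geq W/16$.

  Suppose finally that all three pairs are relevant and far.  For $\psi$
  supported in the piece put
  \begin{equation*}
    d_{ij} = \min_{0 \leq t \leq 1}
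    \|(t\nabla_i - (1-t)\nabla_j)\psi\|^2, \qquad k_i = \|\nabla_i\psi\|^2.
  \end{equation*}
  Each of these derivatives is the gradient in $x_i - x_j$ in a suitable
  linear coordinate system.  Hence
  $\langle\psi,w_{ij}\psi\rangle \leq (\alpha_j + \alpha_i/6)d_{ij}$ and
  $\|\psi/r_{ij}\|^2 \leq 4d_{ij}$.  Taking $t = 1/2$ and $t = 1$ shows
  \begin{align*}
    k_1 + k_2 + k_3 &\geq \tfrac43(d_{12} + d_{13} + d_{23}),\\
    k_1 + k_2 &\geq \max(2d_{12},\, d_{13} + d_{23})
      \geq \tfrac43d_{12} + \tfrac13(d_{13} + d_{23}),\\
    k_1 &\geq \tfrac13(d_{12} + d_{13}).
  \end{align*}
  Multiply these by $\alpha_3$, $\alpha_2 - \alpha_3$ and
  $\alpha_1 - \alpha_2$, and add.  The result is
  $\sum\alpha_ik_i \geq \sum_{i<j}(\alpha_j + \alpha_i/3)d_{ij}$.
  Therefore $H_T \geq \sum_{i<j}\alpha_i/(24r_{ij}^2) \geq W/288$.
\end{proof}

The next lemma lets many subsystems share the cost of localizing a common
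atom $0$, for which we assume $\alpha_0 = 1$.  For a set $A \ni 0$ use the
coordinates $y_k = x_k - x_0$, $k \in A \setminus \{0\}$, and put
$\partial = \sum_k \nabla_{y_k}$.  In the centre of mass frame the kinetic
energy is $-\partial\cdot\partial - \sum_k \alpha_k\Delta_{y_k}$.  Let
$L_A = H_A - E(A) \geq 0$ in this frame.  It commutes with the parity
$y \mapsto -y$.  On $\R^3$-valued functions, forms are summed over the
components.

\begin{lemma}\label{lem:star}
  Let $A_1,\dots,A_n$ be sets any two of which have only the atom $0$ in
  common, and let $\tau,\gamma > 0$.  Suppose that for each $A = A_a$
  there are real $H^1$ functions $\psi \neq 0$ and $G = (G_1,G_2,G_3)$,
  one even and the other odd, such that
  \begin{equation}\label{eq:gain}
    L_A[\psi] - 2\langle\partial\psi,G\rangle + \|G\|^2 + \tau^2L_A[G]
    \leq -\gamma\bigl(\|\psi\|^2 + \tau^2\|G\|^2\bigr).
  \end{equation}
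  Then $E(A_1 \cup \dots \cup A_n) \leq
  \pi^2\tau^{-2} - n\gamma + \sum_a E(A_a)$.
\end{lemma}

\begin{proof}
  We use a trial function of Born--Oppenheimer type.  Write $x = x_0$.
  For each $A_a$ put $v = \psi + x \cdot G$ and $u_a = v/\|v\|$, where
  norms are taken in $y$ at fixed $x$.  Let $\Omega(x)$ be the normalized
  Dirichlet ground state of the ball $|x| < \tau$, and take
  $\Omega\prod_a u_a$.  Interactions between different $A_a$ only lower
  its energy, so we omit them.

  The gradient with respect to atom $0$ acts on $u_a$ as
  $\nabla_x - \partial$.  Since $u_a$ is real and normalized,
  $\langle u_a,(\nabla_x - \partial)u_a\rangle = 0$.  Thus all cross terms
  vanish, and the energy is $\pi^2\tau^{-2}$ plus one term for each $a$,
  averaged with weight $\Omega^2$.

  The vector $(\nabla_x - \partial)u_a$ is the part of
  $(G - \partial v)/\|v\|$ orthogonal to $v$.  So the term belonging to
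  $A = A_a$ is at most
  \begin{equation*}
    E(A) + \|v\|^{-2}
    \bigl(L_A[v] - 2\langle\partial v,G\rangle + \|G\|^2\bigr).
  \end{equation*}
  By parity and $|x| \leq \tau$,
  \begin{gather*}
    \langle\partial v,G\rangle = \langle\partial\psi,G\rangle, \qquad
    L_A[v] \leq L_A[\psi] + \tau^2L_A[G],\\
    \|\psi\|^2 \leq \|v\|^2 \leq \|\psi\|^2 + \tau^2\|G\|^2.
  \end{gather*}
  By \eqref{eq:gain} the term is at most $E(A) - \gamma$.
\end{proof}

\begin{proof}[Proof of Theorem B]
  In every triple $T \in \calt$ some relevant pair fails to be quiet at
  some scale.  Otherwise Lemma~\ref{lem:hardy}, for all $\sigma$, would
  give $H_T \geq 0$ on functions vanishing near $\{\rho = 0\}$, and these
  are dense in $H^1$.  So we can choose $s_T > 0$ and a relevant pair $ij$
  that is not quiet at $s_T$, in such a way that all relevant pairs of $T$
  are quiet at all scales $\geq 2s_T$.  We say that the lighter atom $i$
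  \emph{owns} $T$.  It suffices to bound the number of triples owned by
  one atom.

  Let $0$ own $T_1,\dots,T_m$, with chosen pairs $0j_a$ and scales
  $s_1 \geq \dots \geq s_m$.  Multiply the Hamiltonian by a constant so
  that $\alpha_0 = 1$.  Then $\alpha_{j_a} \leq 1$, and $\alpha_k \leq 12$
  for every atom $k$ of these triples.  By sparseness, any triple with two
  points in $\bigcup T_a$ is one of the $T_a$.  In particular, different
  sets $T_a \setminus \{0\}$ do not interact.

  \medskip
  \emph{Step 1: The scales decrease geometrically.}
  Since $0j_a$ is not quiet at $s_a$, there is a real normalized $f$, even
  or odd, with
  \begin{equation*}
    h_{0j_a}[f] - \langle\nabla f,G\rangle < -\eta s_a^{-2},
    \qquad G = \theta(1 + 2s_a^2p^2)^{-1}\nabla f.
  \end{equation*}
  Here $s_a^2\|G\|^2 \leq 1$ and
  $\theta^{-1}\|G\|^2 + 2s_a^2\|\nabla G\|^2 \leq
  \langle\nabla f,G\rangle$.  Hence
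  \begin{equation}\label{eq:loud}
    h_{0j_a}[f] - 2\langle\nabla f,G\rangle + \tfrac{13}{12}\|G\|^2
    + 2s_a^2\|\nabla G\|^2 < -\eta s_a^{-2}.
  \end{equation}
  Also $h_{0j_a}[G] \leq 2\|\nabla G\|^2$.  So if
  $s_a \in [\tau,2\tau]$, the pair satisfies \eqref{eq:gain} with
  $\gamma = \eta/(8\tau^2)$.  A union of such pairs contains no triple,
  and has energy $0$ by (b).  By Lemma~\ref{lem:star}, each interval
  $[\tau,2\tau]$ therefore contains $s_a$ for at most $8\pi^2/\eta$
  indices $a$.

  \medskip
  \emph{Step 2: Many triples together are firmly bound.}
  Let $T = T_a$ and $s \geq 2C_0s_a$.  Let $\varphi$ be the ground state
  of $T$, which is even, and let $q > 0$ be the probability that
  $\rho \leq 2s$.  Note that $\Gamma(\rho) \leq 24$.  Let $\zeta(\rho)$
  rise linearly from $0$ at $s$ to $1$ at $2s$, and be constant elsewhere.
  From Lemma~\ref{lem:hardy}, $E(T) < 0$ and \eqref{eq:gs} we get
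  \begin{equation}\label{eq:tail}
    c\int_{\rho \geq 2s} \rho^{-2}\varphi^2
    \leq L_T[\zeta\varphi] \leq 24qs^{-2}.
  \end{equation}
  Let $\chi(\rho)$ be $1$ up to $2s$, be $0$ beyond $2M_1s$, and be linear
  in $\log\rho$ in between.  Put $\psi = \chi\varphi$.  By \eqref{eq:gs}
  and \eqref{eq:tail}, an absolute choice of $M_1$ gives
  $L_T[\psi] \leq q/(40s^2)$.  By \eqref{eq:tail} again, the support of
  $\chi$ has probability at most $Cq$.

  Let $y$ be one of the two relative coordinates, and put
  \begin{equation*}
    G = F\psi, \qquad F = -\frac{y}{2(s^2 + |y|^2)}.
  \end{equation*}
  Then $\operatorname{div}F + |F|^2 \leq -1/(4(s^2 + |y|^2))$, so
  \begin{equation*}
    -2\langle\partial\psi,G\rangle + \|G\|^2
    = \int (\operatorname{div}F + |F|^2)\psi^2 \leq -\frac{q}{20s^2}.
  \end{equation*}
  Moreover $\|\psi\|^2 \leq Cq$ and $\|G\|^2 \leq Cqs^{-2}$, while
  \eqref{eq:gs} gives $L_T[G] \leq Cqs^{-4}$.  Thus \eqref{eq:gain} holds
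  with $\tau = cs$ and $\gamma = cs^{-2}$ for a small absolute $c$,
  however small $q$ may be.

  By Lemma~\ref{lem:star} there is an absolute integer $n$ such that the
  union of any $n$ triples $T_a$ with $2C_0s_a \leq s$ has energy at most
  $-s^{-2}$.

  \medskip
  \emph{Step 3: They are also small.}
  We may assume $m > n + 144$.  Let $B$ be the union of the last $n + 144$
  triples, and let $s$ be $2C_0$ times the largest of their scales.  The
  set $B$ is bound; let $\Phi$ be its ground state.  For $T_a \subset B$
  put $B_a = (B \setminus T_a) \cup \{0\}$ and
  \begin{equation*}
    \beta_a = \beta(B_a,T_a \setminus \{0\}) = E(B_a) - E(B).
  \end{equation*}
  Attach any $n$ of these triples to $0$, one at a time.  The total energy
  drop is at least $s^{-2}$ by Step 2.  By the Proposition, the drop on
  attaching $T_a$ is at most $\beta_a$.  Hence at least $144$ of the
  triples have $\beta_a \geq 1/(ns^2)$.  Fix $144$ such triples and call
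  them \emph{good}.

  Let $T_a$ be good, with diameter $\rho$.  In every configuration some
  atom of $T_a$ is at distance at least $\rho/2$ from both of the others.
  So on $\{\rho > 0\}$ there is a scale invariant partition
  $\sum_{k \in T_a}J_k^2 = 1$, with IMS error at most $C\rho^{-2}$, such
  that on the support of $J_k$ the atom $k$ is at distance at least
  $\rho/4$ from the other two.  There the two interactions of $k$ inside
  $T_a$ are at most $C\rho^{-2}$, by \eqref{eq:pointwise}.

  With those two interactions removed, the lowest energy of $B$ is
  $E(B_a)$.  For $k = 0$ this holds because the pair
  $T_a \setminus \{0\}$ is unbound.  For $k \neq 0$ it follows from (b),
  because the remaining atom of $T_a$ lies in no triple of
  $B \setminus \{k\}$.  Consequently $L_B \geq \beta_a/2$ on functions
  supported in $\{\rho \geq C_1s\}$, for an absolute $C_1$.  Apply
  \eqref{eq:gs} with $\chi = \min((\rho - C_1s)_+,t)$ and let
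  $t \to \infty$.  This gives
  \begin{equation}\label{eq:size}
    \int \rho^2\Phi^2 \leq Cs^2.
  \end{equation}

  \medskip
  \emph{Step 4: A forbidden bond.}
  Let $F$ be the average of the $144$ coordinates $y_{j_a}$ of the good
  triples.  Write $\langle\,\cdot\,\rangle$ for expectation in $\Phi$.
  Then $\langle F\rangle = 0$ by parity, and
  $\langle|F|^2\rangle \leq Cs^2$ by \eqref{eq:size}.  If $m$ exceeds a
  sufficiently large absolute constant $D$, Step 1 shows that
  $Cs^2 \leq s_1^2$.

  Put $j = j_1$ and $y = x_j - x_0$, and take $f$ and $G$ from
  \eqref{eq:loud} with $a = 1$.  On $B \cup \{j\}$ use the trial function
  $\Phi u$, where $u = f(y) - F \cdot G(y)$.  By \eqref{eq:gs},
  \begin{equation*}
    (H_{B \cup \{j\}} - E(B))[\Phi u]
    = \int \Bigl\langle |\partial u|^2
      + \sum_{k \neq 0}\alpha_k|\nabla_{y_k}u|^2
      - w_{0j}u^2 \Bigr\rangle\,dy.
  \end{equation*}
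  We have
  \begin{equation*}
    \partial u = \nabla f - G - \sum_{l=1}^3 F_l\nabla G_l, \qquad
    \nabla_yu = \nabla f - \sum_{l=1}^3 F_l\nabla G_l.
  \end{equation*}
  The terms with $k \in B$ contribute at most $\|G\|^2/144$.  All terms
  linear in $F$ have expectation zero, and
  $\langle u^2\rangle \geq f^2$.  Since $w_{0j} \geq 0$ and
  $\alpha_j \leq 1$, the whole expression is at most
  \begin{equation*}
    h_{0j}[f] - 2\langle\nabla f,G\rangle + \tfrac{145}{144}\|G\|^2
    + 2s_1^2\|\nabla G\|^2.
  \end{equation*}
  This is negative by \eqref{eq:loud}, so $E(B \cup \{j\}) < E(B)$.  But
  the maximal bound subsets of $B \cup \{j\}$ are $B$ and $\{j\}$, which
  contradicts (b).  Hence no atom owns more than $D$ triples.
\end{proof}

For forces of positive type, then, links describe all binding patterns,
and every link pattern occurs once the particles have internal structure.
Theorem B shows that this structure cannot in general be dispensed with.

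\medskip
\emph{Which link patterns belong to single atoms?}
\medskip

We have not determined this class, nor the best value of $D$, and
Theorem B leaves non-radial forces open.  The interactions in Theorem A
are designed for the purpose; whether a given cold gas or nucleus supplies
them is the separate question considered in \cite{BFJRVZ}.

\end{document}
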